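\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sharp time regularity for backward stochastic Volterra integral equations with non-smooth generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^p$-modulus of continuity, in the second time variable, of the martingale integrand of a backward stochastic Volterra integral equation with general Malliavin differentiable data. H\"older continuity of order $1/2$ was known for generators with bounded second derivatives, when the Malliavin derivatives of the data have moments of order $q>2p$. We prove it for $q=2p$ and show that it fails for every $q<2p$. We also remove the smoothness of the generator. If its gradient has modulus of continuity $\log^{-a}(1/x)$, the H\"older estimate holds for $a>1/2$ and fails for $a\le1/2$. For Lipschitz generators and $p>2$, the optimal modulus is $\sqrt{h\log(1/h)}$. If no second Malliavin derivative is assumed, it is $\sqrt h\log(1/h)$, away from the terminal time. All the counterexamples are ordinary backward stochastic differential equations.
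\end{abstract}

\section{Introduction}

Our subject is the time regularity of the process $Z$ in the Type-I backward stochastic Volterra integral equation (BSVIE)
\begin{equation}\label{eq:bsvie}
Y(t)=\Psi(t)+\int_t^T G\big(t,u,Y(u),Z(t,u)\big)\,du-\int_t^T Z(t,u)\,dB(u),\qquad t\in[0,T].
\end{equation}
The equation is scalar, and $B$ is a one-dimensional Brownian motion. The free term $\Psi$ and the generator $G$, together called the data, are general functionals of $B$. If they do not depend on $t$, then \eqref{eq:bsvie} is a backward stochastic differential equation (BSDE) in the sense of \cite{PP}. The Volterra equation goes back to \cite{Lin,Yong06,Yong08}.

The regularity of $Z$ governs the error of time discretizations. When the data come from a forward diffusion, Lipschitz coefficients suffice for an integrated mean-square estimate of order $1/2$; see \cite{Zhang} for BSDEs and \cite{HT} for BSVIEs. For BSDEs with general data, Hu, Nualart and Song \cite[Theorem 2.6]{HNS} proved that $Z$ is $1/2$-H\"older continuous in $L^p$. The continuity of $u\mapsto Z(t,u)$ for BSVIEs was studied in \cite{LP}. The work closest to ours is that of Diaz-Lozano and Di Nunno \cite[Theorem 4.3]{DD}, who proved, for $p\ge2$,
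\begin{equation}\label{eq:DD}
\E\bigg[\bigg(\int_0^{s\wedge r}|Z(t,s)-Z(t,r)|^2\,dt\bigg)^{p/2}\bigg]\le K|s-r|^{p/2}.
\end{equation}
Both \cite{HNS} and \cite{DD} assume that the first Malliavin derivative of the data is $1/2$-H\"older in its parameter, and that the second one has bounded moments. Both also impose two restrictions: the generator has bounded second derivatives in $(y,z)$, and the first Malliavin derivative has moments of some order $q>2p$.

The equation is well posed for Lipschitz generators, and basic examples such as $G=|z|$ are no smoother than that. One would therefore like \eqref{eq:DD} to hold for every Lipschitz generator, and with $q=p$. We show that both statements are false, and we determine what replaces them. Write $h=|s-r|$. Theorems \ref{thm:main} and \ref{thm:sharp} give the following.
\begin{enumerate}[label=(\arabic*)]
\item \emph{First-order data.} For Lipschitz $G$, with no second Malliavin derivative and with $q=p$, the modulus of continuity is $\sqrt h\log(1/h)$ away from $T$. This is optimal even for $G=0$.
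\item \emph{The moment threshold.} If $\nabla G$ is Lipschitz, then \eqref{eq:DD} holds for $q=2p$. It fails for every $q<2p$, even for a smooth deterministic generator.
\item \emph{The smoothness threshold.} Let $q>2p$. If $\nabla G$ has modulus of continuity $\log^{-a}(1/x)$, then \eqref{eq:DD} holds for $a>1/2$ and fails for $a\le1/2$. In particular, it holds whenever $\nabla G$ is H\"older continuous.
\item \emph{Lipschitz generators.} For $q>2p$ and $p>2$, the modulus is $\sqrt{h\log(1/h)}$. This is optimal for a generator of the form $|z|\one_{\{u>u_0\}}$ and free terms in the second Wiener chaos.
\end{enumerate}
The upper bounds hold with the $t$-integral taken over all of $[0,T]$. Statement (2) contains \cite[Theorem 4.3]{DD}. For random generators, (3) and (4) use one additional integrability condition in $t$; see Remark \ref{rem:compare}. Two small gaps between our upper and lower bounds remain, and they are described in Remark \ref{rem:gaps}.

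The proofs in \cite{HNS,DD} differentiate the solution twice, which is where second derivatives of $G$ enter. We differentiate it once. An increment of $Z$ is reduced to a second-order Hermite coefficient of the solution over an interval of length $h$. By the symmetry of Gaussian integration by parts, the change in this coefficient between consecutive dyadic scales involves only an increment of the first Malliavin derivative. Summing over scales gives (1), and almost orthogonality between scales gives (3) and (4).

Several ingredients are borrowed. The representation of $Z$ by Malliavin derivatives is from \cite{EPQ}, and our hypotheses are modelled on those of \cite{HNS,DD}. Brownian weights were used in place of derivatives of the coefficients in \cite{MZ}. Conditioning on the increments outside an interval is a form of the decoupling method of \cite{GGG,GY}. The orthogonality argument is of mixingale type \cite{McL}.

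Section \ref{sec:prelim} fixes the notation and rewrites \eqref{eq:bsvie} as a fixed-point equation. Section \ref{sec:main} states and proves the regularity estimates, and Section \ref{sec:examples} constructs the counterexamples. The Appendix contains the proofs of the auxiliary results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $(\F_t)$ be the augmented filtration of $B$, let $\F=\F_T$, and write $\E_s=\E[\,\cdot\mid\F_s]$. We use the Malliavin derivative $D$ and the spaces $\D^{k,2}$ as in \cite{Nualart}. For a random field $g$, the expression $(D_\theta g)(X)$ means that $g(x)$ is differentiated for fixed $x$ and then evaluated at $x=X$.

A process $\eta=(\eta(t))_{t\in[0,T]}$, not necessarily adapted, is viewed as a random element of $H=L^2(0,T)$. For $m\ge2$, set
\[
\norm{\eta}_{2,m}=\big(\E|\eta|_H^m\big)^{1/m},\qquad
\norm{\eta}_{m,m}=\Big(\E\int_0^T|\eta(t)|^m\,dt\Big)^{1/m}.
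\]
We call these the \emph{admissible norms}. Note that $\norm\eta_{2,m}\le C\norm\eta_{m,m}$. The norm of a two-parameter field $g(t,u)$ is defined as the norm of the process
\[
\langle g\rangle(t)=\Big(\int_0^T|g(t,u)|^2du\Big)^{1/2}.
\]
For $\eta\in L^2(\Omega;H)$, define $y^\eta$, $z^\eta$ and $x^\eta$ by
\[
y^\eta(u)=\E_u\eta(u),\qquad \eta(t)=\E\eta(t)+\int_0^Tz^\eta(t,u)\,dB(u),\qquad x^\eta(t,u)=\big(y^\eta(u),z^\eta(t,u)\big).
\]
For an interval $I$, let $P_I$ be the conditional expectation given the increments of $B$ outside $I$. It commutes with every $\E_s$ and contracts every admissible norm. The following standard inequalities hold in each admissible norm (see Appendix \ref{app}):
\begin{align}
\norm{x^\eta}&\le C\norm\eta,\label{eq:bdg}\\
\norm{(1-P_I)\eta}&\le C\Big(\int_I\norm{D_\theta\eta}^2d\theta\Big)^{1/2}.\label{eq:poincare}
\end{align}
Inequality \eqref{eq:poincare} applies to Malliavin differentiable processes and two-parameter fields alike.

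Finally, fix $p\ge2$. For a field $e=(e^y,e^z)$, put $\norm e_\diamond=\norm{e^y}_{2,2p}+\norm{e^z}_{2p,2p}$. If $x=(y(u),z(t,u))$ has first component independent of $t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:product}
\Big\lVert\int_0^T|e(\cdot,u)\cdot x(\cdot,u)|\,du\Big\rVert_{2,p}\le C\norm e_\diamond\norm x_{2p,2p}.
\end{equation}
The letter $C$ denotes constants that depend only on $T$, the exponents and the bounds in the assumptions.

\subsection{BSVIEs as fixed-point equations}\label{sec:fixed}

Write $x=(y,z)$ and set $G(t,u,x)=0$ for $u<t$. We always assume that $G$ is jointly measurable, progressively measurable in $u$ and $L$-Lipschitz in $x$, and that
\[
\norm\Psi_{2,2}+\norm{G(\cdot,\cdot,0)}_{2,2}<\infty.
\]
A \emph{coefficient} is an $\mathbb R^2$-valued field $c(t,u)$ that is progressively measurable in $u$, vanishes for $u<t$, and satisfies $|c|\le L$. For $v\in[0,T]$, define
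\[
(\cL_v^c\eta)(t)=\int_v^Tc(t,u)\cdot x^\eta(t,u)\,du,\qquad R_v^c=(1-\cL_v^c)^{-1}.
\]

\begin{lemma}\label{lem:operators}
Let $c$ and $c'$ be coefficients.
\begin{enumerate}[label=(\alph*)]
\item In each admissible norm, any product of $k$ operators of the form $\cL_v^c$, with varying $v$ and $c$, has norm at most $\lambda_k$, where $\sum_k\lambda_k<\infty$. Moreover,
\[
\norm{R_v^c}\le C,\qquad \norm{R_v^c-R_w^c}\le C|v-w|^{1/2},\qquad \norm{R_v^c-R_v^{c'}}\le C\norm{c-c'}_\infty.
\]
\item If $F$ is $\F_v$-measurable and $\eta,F\eta\in L^2(\Omega;H)$, then $R_v^c(F\eta)=FR_v^c\eta$.
\item If $I=[s,v]$ and $c'=P_Ic$, then $R_v^{c'}$ commutes with $P_I$.
\end{enumerate}
\end{lemma}

We shall often use the resolvent identity $R-R'=R(\cL-\cL')R'$. Now consider the equation
\begin{equation}\label{eq:fixed}
\Xi(t)=\Psi(t)+\int_0^TG\big(t,u,x^\Xi(t,u)\big)\,du.
\end{equation}
The difference of the right-hand sides at $\eta$ and $\eta'$ has the form $\cL_0^c(\eta-\eta')$. By Lemma \ref{lem:operators}(a), the Picard iterates therefore converge in $L^2(\Omega;H)$ to the unique solution $\Xi$. The pair $(Y,Z)=(y^\Xi,z^\Xi)$ solves \eqref{eq:bsvie}. Conversely, any square-integrable solution of \eqref{eq:bsvie} gives the fixed point $Y(t)+\int_t^TZ(t,u)\,dB(u)$.

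This defines $Z$ on the whole square $[0,T]^2$, where it is the M-solution of \cite{Yong08}. We write $Z(s)$ for the $H$-valued random variable $Z(\cdot,s)$, and $X=x^\Xi$.

\section{Regularity estimates for the solution of the BSVIE}\label{sec:main}

\subsection{Assumptions and main result}

Malliavin derivatives are taken in jointly measurable versions. The pointwise bounds below are required for all $\theta,\theta'$, almost all $(\omega,t,u)$, and all $x,x'$. The dominating fields depend on $(\omega,t,u)$ only.

\begin{assumption}\label{ass:first}
Fix $p\ge2$. We have $\Psi\in\D^{1,2}(H)$ and $G(t,u,x)\in\D^{1,2}$. There are fields such that
\[
|D_\theta G|\le\G^1_\theta,\qquad |D_\theta G-D_{\theta'}G|\le\mathcal K_{\theta,\theta'},
\]
and, uniformly in $\theta$ and $\theta'$,
\[
\norm{D_\theta\Psi}_{2,p}+\norm{\G^1_\theta}_{2,p}\le C,\qquad
\norm{D_\theta\Psi-D_{\theta'}\Psi}_{2,p}+\norm{\mathcal K_{\theta,\theta'}}_{2,p}\le C|\theta-\theta'|^{1/2}.
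\]
\end{assumption}

\begin{assumption}\label{ass:second}
Fix $q\ge2$. We have $\Psi\in\D^{2,2}(H)$ and $G(t,u,x)\in\D^{2,2}$. There are fields such that
\[
|D_{\theta'}D_\theta G|\le\G^2_{\theta,\theta'},\qquad
|D_\theta G(t,u,x)-D_\theta G(t,u,x')|\le\G^y_\theta|y-y'|+\G^z_\theta|z-z'|,
\]
and, uniformly in $\theta$ and $\theta'$,
\begin{gather*}
\norm{D_\theta\Psi}_{q,q}+\norm{\G^1_\theta}_{q,q}+\norm{\G^y_\theta}_{2,q}+\norm{\G^z_\theta}_{q,q}\le C,\\
\norm{D_{\theta'}D_\theta\Psi}_{2,p}+\norm{\G^2_{\theta,\theta'}}_{2,p}\le C.
\end{gather*}
\end{assumption}

Neither assumption requires $G$ to be differentiable in $x$. To measure its smoothness, let $\varpi$ be a bounded non-decreasing function on $(0,\infty)$ such that
\begin{equation}\label{eq:modulus}
|\nabla G(t,u,x)-\nabla G(t,u,x')|\le\varpi(|x-x'|)
\end{equation}
whenever $x\neq x'$ and both gradients exist. We do not require $\varpi(0+)=0$, so $\varpi\equiv2L$ is always allowed. Put
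\[
w_p(k)=k^{-1/2}\quad(p>2),\qquad w_2(k)=k^{-1/2}\sqrt{\log(1+k)}.
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:first} hold. There are a version of $Z$ and a constant $K$ such that the following hold for $0\le r<s\le T$, with $h=s-r$.
\begin{enumerate}[label=(\roman*)]
\item If $s<T$, then
\[
\norm{Z(s)-Z(r)}_{2,p}\le K\sqrt h\,\Big(\log\frac{eT}h+\frac1{\sqrt{T-r}}\Big).
\]
\item If Assumption \ref{ass:second} holds with $q=2p$, and $\nabla G$ is uniformly Lipschitz in $x$, then
\[
\norm{Z(s)-Z(r)}_{2,p}\le K\sqrt h.
\]
\item If Assumption \ref{ass:second} holds with $q>2p$, and $\sup_\theta\norm{\G^y_\theta}_{q,q}<\infty$, then
\[
\norm{Z(s)-Z(r)}_{2,p}\le K\sqrt h\,\bigg(1+\sum_{1\le k\le\log_2(T/h)}w_p(k)\,\varpi(2^{-k})\bigg).
\]
\end{enumerate}
\end{theorem}

For constant $\varpi$ and $p>2$, the bound in (iii) is of order $\sqrt{h\log(eT/h)}$. If $\varpi(x)=O(\log^{-a}(1/x))$ as $x\to0$, with $a>1/2$, it is of order $\sqrt h$ for every $p\ge2$.

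\begin{remark}\label{rem:compare}
By \cite[Remark 4.2]{DD} and H\"older's inequality, Assumption 4.1 of \cite{DD} implies Assumptions \ref{ass:first} and \ref{ass:second}, with some $q>2p$, and that $\nabla G$ is Lipschitz. Thus (ii) contains \cite[Theorem 4.3]{DD}. The condition on $\norm{\G^y_\theta}_{q,q}$ in (iii) is the only one of our hypotheses that does not follow from theirs. For a deterministic generator all the dominating fields vanish, and only the conditions on $\Psi$ remain.
\end{remark}

The first part of the next result is the counterpart of \cite[Corollary 4.4]{DD}. The second part bounds the quantity that controls Euler schemes \cite{Zhang,HT}. Both need only a Lipschitz generator and one Malliavin derivative.

\begin{corollary}\label{cor:main}
Let Assumption \ref{ass:first} hold.
\begin{enumerate}[label=(\alph*)]
\item If $0<\gamma<\frac12-\frac1p$, the $H$-valued process $Z$ has a modification that is locally $\gamma$-H\"older continuous on $[0,T)$. In cases (ii) and (iii) of Theorem \ref{thm:main}, this holds on $[0,T]$.
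\item For every partition $\pi=\{t_l\}$ of $[0,T]$,
\[
\sum_l\int_{t_l}^{t_{l+1}}\norm{Z(s)-Z(t_l)}_{2,2}^2\,ds\le C|\pi|\log^2(eT/|\pi|).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Kolmogorov's criterion. For (b), apply Theorem \ref{thm:main}(i) and use $(s-t_l)/(T-t_l)\le\min\{1,|\pi|/(T-s)\}$.
\end{proof}

The rest of this section is devoted to the proof of Theorem \ref{thm:main}. We write $O(\lambda)$ for a process whose norm $\norm\cdot_{2,p}$ is at most $C\lambda$.

\subsection{Malliavin calculus for the BSVIE}

Let $\varphi_\varepsilon$ be a smooth mollifier on $\mathbb R^2$, supported in the ball of radius $\varepsilon$. It is enough to prove the estimates, uniformly in $\varepsilon$, for $G^\varepsilon=G*\varphi_\varepsilon$.

Indeed, $G^\varepsilon$ satisfies the assumptions with the same $L$, the same $\varpi$ and the same dominating fields. Since $|G^\varepsilon-G|\le L\varepsilon$, Lemma \ref{lem:operators}(a) gives $\norm{\Xi^\varepsilon-\Xi}_{2,2}\le C\varepsilon$. Along a subsequence, $Z^\varepsilon(s)\to Z(s)$ in $L^2(\Omega;H)$ for all $s$ in a set of full measure. Fatou's lemma gives the estimates on this set, together with the bound on $\norm{Z(s)}_{2,p}$ that follows from \eqref{eq:holderA} below. We then extend $s\mapsto Z(s)\in L^p(\Omega;H)$ by continuity, which changes $K$ by at most a constant factor.

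From now on $G$ is mollified, and no constant depends on $\varepsilon$. Define, for every $\theta\in[0,T]$,
\[
c=(\nabla G)(X),\qquad R_v=R_v^c,\qquad
a_\theta=D_\theta\Psi+\int_0^T(D_\theta G)(\cdot,u,X(\cdot,u))\,du,\qquad A_\theta=R_\theta a_\theta.
\]

\begin{proposition}\label{prop:malliavin}
Under Assumption \ref{ass:first}, $\Xi\in\D^{1,2}(H)$ and, for almost every $\theta$,
\[
D_\theta\Xi=A_\theta,\qquad D_\theta X(t,u)=\one_{\{u>\theta\}}x^{A_\theta}(t,u).
\]
Under Assumption \ref{ass:second} with $q\ge2p$, we also have $D_{\theta'}a_\theta=S(\theta',\theta)+M(\theta',\theta)$ for almost every $(\theta',\theta)$, where
\[
S(\theta',\theta)=D_{\theta'}D_\theta\Psi+\int_0^T(D_{\theta'}D_\theta G)(X)\,du,\qquad
M(\theta',\theta)=\int_0^T(\nabla D_\theta G)(X)\cdot D_{\theta'}X\,du.
\]
\end{proposition}

The proof is in Appendix \ref{app}. By the Clark--Ocone formula, we may take $Z(s)=\E_sA_s$ for every $s$. Assumption \ref{ass:first} and Lemma \ref{lem:operators}(a) give
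\begin{equation}\label{eq:holderA}
a_\theta,\ A_\theta=O(1),\qquad a_\theta-a_{\theta'},\ A_\theta-A_{\theta'}=O(|\theta-\theta'|^{1/2}).
\end{equation}
Under Assumption \ref{ass:second} with $q\ge2p$, inequalities \eqref{eq:bdg} and \eqref{eq:product} give in addition
\begin{equation}\label{eq:secondA}
\norm{a_\theta}_{q,q}+\norm{A_\theta}_{q,q}+\norm{D_\theta X}_{q,q}\le C,\qquad S(\theta',\theta),\ M(\theta',\theta)=O(1).
\end{equation}
The kernel $S$ is symmetric in $(\theta',\theta)$, whereas $M$ need not be.

\subsection{A dyadic representation of the increments of $Z$}

Fix $r<s$, and suppose that $h=s-r\le T-s$. Put $n=\lfloor\log_2(T/h)\rfloor$ and $\delta_j=2^{n-j}h$. Then $\delta_n=h$ and $T2^{-j-1}<\delta_j\le T2^{-j}$. Let $j_0$ be the least $j\ge0$ with $\delta_j\le T-s$, so that $T-s\le2\delta_{j_0}$. For $j_0\le j\le n$, set
\[
v_j=s+\delta_j,\qquad I_j=[s,v_j],\qquad P_j=P_{I_j},\qquad W_j=\frac{B(v_j)-B(s)}{\delta_j}.
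\]
Let $\bar D_j$, $\bar A_j$ and $\bar a_j$ be the averages of $D_\theta$, $A_\theta$ and $a_\theta$ over $\theta\in I_j$. Gaussian integration by parts reads
\begin{equation}\label{eq:ibp}
P_j[W_i\eta]=P_j\bar D_i\eta\quad(i\ge j),\qquad \E_s[W_i\eta]=\E_s\bar D_i\eta.
\end{equation}
The conditional Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\norm{\E_s[W_j\eta]}_{2,p}\le\delta_j^{-1/2}\norm\eta_{2,p}.
\end{equation}
The central objects of the proof are
\[
Q_j=\E_s[W_j\bar A_j],\qquad V_j=W_{j+1}+W_j.
\]

\begin{lemma}\label{lem:dyadic}
We have
\begin{gather}
\norm{Z(s)-Z(r)}_{2,p}\le C\sqrt h\,\big(1+\norm{Q_n}_{2,p}\big),\label{eq:reduction}\\
Q_{j+1}-Q_j=\E_s\big[V_j(\bar A_{j+1}-\bar A_j)\big],\qquad j_0\le j<n.\label{eq:telescope}
\end{gather}
\end{lemma}

\begin{proof}
Let $F=\E_s\bar A_n=\E_s[W_n\Xi]$. By \eqref{eq:holderA},
\[
Z(s)-Z(r)=F-\E_rF+O(\sqrt h)=(1-P_{[r,s]})F+O(\sqrt h).
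\]
For almost every $\theta\in[r,s]$, \eqref{eq:holderA} and \eqref{eq:cs} give $D_\theta F=\E_s[W_nA_\theta]=Q_n+O(1)$. Now \eqref{eq:reduction} follows from \eqref{eq:poincare}.

Integration by parts also gives
\[
\E_s[W_i\bar A_j]=\E_s\big[(W_iW_j-\E[W_iW_j])\,\Xi\big],
\]
which is symmetric in $i$ and $j$. The two cross terms on the right of \eqref{eq:telescope} therefore cancel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}

\textit{Proof of (i).} If $h>T-s$, then $T-r<2h$, and the estimate follows from $Z(s),Z(r)=O(1)$. Otherwise, \eqref{eq:holderA}, \eqref{eq:cs} and \eqref{eq:telescope} give
\[
Q_{j+1}-Q_j=O(1),\qquad Q_{j_0}=O(\delta_{j_0}^{-1/2})=O\big((T-r)^{-1/2}\big).
\]
Sum over $j$ and apply \eqref{eq:reduction}. For the mollified generator, this argument also covers $s=T$.

\medskip
\textit{Increments near $T$ in cases (ii) and (iii).} Since $R_T=1$, Lemma \ref{lem:operators}(a) gives
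\begin{equation}\label{eq:nearT}
A_\theta=a_\theta+O(\sqrt{T-\theta}).
\end{equation}
Suppose that $h>T-s$, and let $\bar a$ be the average of $a_\theta$ over $[r,s]$. By \eqref{eq:nearT}, \eqref{eq:holderA}, \eqref{eq:poincare} and \eqref{eq:secondA},
\[
Z(s)-Z(r)=\E_s(1-P_{[r,s]})\bar a+O(\sqrt h)=O(\sqrt h).
\]
In both cases we may therefore assume that $h\le T-s$, and it remains to bound $Q_n$.

\medskip
\textit{Proof of (ii).} The chain rule gives $D_\theta c=(\nabla D_\theta G)(X)+(\nabla^2G)(X)D_\theta X$, so $\norm{D_\theta c}_\diamond\le C$. By \eqref{eq:poincare}, $\norm{(1-P_n)c}_\diamond\le C\sqrt h$. Let $R'=R_{v_n}^{P_nc}$, and write
\[
\bar A_n=\big(\bar A_n-R_{v_n}\bar a_n\big)+(R_{v_n}-R')\bar a_n+R'(1-P_n)\bar a_n+R'P_n\bar a_n.
\]
The first three terms are $O(\sqrt h)$. For the first, use Lemma \ref{lem:operators}(a). For the second, use the resolvent identity, \eqref{eq:product} and $\norm{\bar a_n}_{2p,2p}\le C$. For the third, use \eqref{eq:poincare} and \eqref{eq:secondA}.

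By Lemma \ref{lem:operators}(c), the last term equals $P_nR'\bar a_n$, and $\E_s[W_nP_nR'\bar a_n]=0$. Hence $Q_n=O(1)$ by \eqref{eq:cs}. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

By \eqref{eq:nearT}, \eqref{eq:cs}, \eqref{eq:ibp} and \eqref{eq:secondA},
\[
Q_{j_0}=\E_s\bar D_{j_0}\bar a_{j_0}+O(1)=O(1).
\]
To estimate $Q_n-Q_{j_0}$, we use the conditional norm
\[
\norm\eta_*=\big\lVert(\E_s|\eta|_H^2)^{1/2}\big\rVert_{L^p(\Omega)},\qquad
\norm{\E_s\eta}_{2,p}\le\norm\eta_*\le\norm\eta_{2,p}.
\]
For $v\ge s$, the resolvents at time $v$ commute with multiplication by $\F_s$-measurable indicators. Their bounds in $\norm\cdot_{2,2}$ from Lemma \ref{lem:operators}(a) thus hold conditionally on $\F_s$, and hence in $\norm\cdot_*$. Likewise, $P_j$ contracts $\norm\cdot_*$, and \eqref{eq:poincare} holds in this norm for $I=I_j$.

For $j_0\le j<n$, set
\[
b_j=\bar a_{j+1}-\bar a_j,\qquad U_j=V_jb_j.
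\]
Then $b_j=O(\sqrt{\delta_j})$ and $D_\theta b_j=O(1)$. The variable $V_j$ is centered Gaussian with variance $5/\delta_j$, it is independent of $\F_s$, and $|D_\theta V_j|\le3/\delta_j$. If $p>2$, the conditional H\"older inequality gives
\begin{equation}\label{eq:holderV}
\norm{V_j\eta}_*\le C\delta_j^{-1/2}\norm\eta_{2,p}.
\end{equation}
If $p=2$, then $U_j\in L^2(\Omega;H)$ by \eqref{eq:secondA}, and integration by parts gives
\[
\E|U_j|_H^2=\frac5{\delta_j}\E|b_j|_H^2+2\,\E\big(U_j,(\bar D_{j+1}+\bar D_j)b_j\big)_H\le C+C\norm{U_j}_{2,2}.
\]
In both cases, $\norm{U_j}_*\le C$.

\medskip
\noindent\textit{Step 1: Reduction to a single resolvent.} We claim that
\begin{equation}\label{eq:local}
\norm{\one_{I_j}(u)\,x^{A_\theta}}_{2,p}\le C2^{-(j-j_0)/4},\qquad\theta\in I_j.
\end{equation}
For the $y$-component, H\"older's and Jensen's inequalities give the bound $C\delta_j^{1/4}\norm{A_\theta}_{q,q}$, because $q\ge4$. For the $z$-component, the Burkholder--Davis--Gundy inequality, \eqref{eq:holderA} and part (i) give the bound
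\begin{align*}
C\norm{(\E_{v_j}-\E_s)A_\theta}_{2,p}&\le C\sqrt{\delta_j}+C\norm{Z(v_j)-Z(s)}_{2,p}\\
&\le C\sqrt{\delta_j}\Big(\log\frac{eT}{\delta_j}+\frac1{\sqrt{T-s}}\Big).
\end{align*}
Since $\delta_j\le2^{-(j-j_0)}(T-s)$, this proves \eqref{eq:local}.

For $\theta\in I_j$, the resolvent identity and \eqref{eq:local} yield
\[
A_\theta-R_{v_j}a_\theta=R_{v_j}(\cL^c_\theta-\cL^c_{v_j})A_\theta=O\big(\sqrt{\delta_j}\,2^{-(j-j_0)/4}\big).
\]
Insert this in \eqref{eq:telescope}. By Lemma \ref{lem:operators}(b), $V_jR_{v_j}b_j=R_{v_j}U_j$. Also, $\norm{(R_{v_j}-R_s)U_j}_*\le C\sqrt{\delta_j}$. All the errors are summable in $j$, so
\begin{equation}\label{eq:step1}
Q_n=\E_sR_s\sum_{j=j_0}^{n-1}U_j+O(1).
\end{equation}

\medskip
\noindent\textit{Step 2: Centering.} Let $S_{ij}$ and $M_{ij}$ be the averages of $S(\theta',\theta)$ and $M(\theta',\theta)$ over $\theta'\in I_i$ and $\theta\in I_j$. Then $\bar D_i\bar a_j=S_{ij}+M_{ij}$ and $S_{ij}=S_{ji}$. Put $\Gamma_j=S_{jj}+2M_{jj}$, which is $O(1)$. Expanding the product gives
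\begin{gather*}
(\bar D_{j+1}+\bar D_j)b_j=\Gamma_{j+1}-\Gamma_j+\Theta_j,\\
\Theta_j=(M_{j,j+1}-M_{j+1,j+1})+(M_{jj}-M_{j+1,j}).
\end{gather*}
By \eqref{eq:product}, $\norm{\Theta_j}_{2,p}\le C\norm{(\bar D_j-\bar D_{j+1})X}_{2p,2p}$. For $\theta,\theta'\in I_j$,
\[
|D_\theta X-D_{\theta'}X|\le|x^{A_\theta-A_{\theta'}}|+\one_{I_j}(u)|x^{A_\theta}|.
\]
The right-hand side has norm at most $C2^{-(j-j_0)/4}$ in $\norm\cdot_{2,2}$, and at most $C$ in $\norm\cdot_{q,q}$. Since $2<2p<q$, interpolation shows that $\norm{\Theta_j}_{2,p}$ decays geometrically in $j-j_0$.

Define
\[
N_j=(1-P_j)(U_j-P_{j+1}\Gamma_{j+1}).
\]
Then $P_jN_j=0$ and $\norm{N_j}_*\le C$. By \eqref{eq:ibp}, $P_jU_j=P_j(\Gamma_{j+1}-\Gamma_j+\Theta_j)$. As $P_jP_{j+1}=P_j$, it follows that
\[
U_j=N_j+P_{j+1}\Gamma_{j+1}-P_j\Gamma_j+P_j\Theta_j.
\]
The middle terms telescope, and \eqref{eq:step1} becomes
\begin{equation}\label{eq:step2}
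Q_n=\E_sR_s\sum_{j=j_0}^{n-1}N_j+O(1).
\end{equation}

\medskip
\noindent\textit{Step 3: Almost orthogonality.} For $l\ge0$, let $J_l=\{j:j_0\le j<n,\ 2^l\le j+1<2^{l+1}\}$. We show that
\begin{equation}\label{eq:block}
\Big\lVert\sum_{j\in J_l}N_j\Big\rVert_*\le C2^{l/2}d_l,\qquad
d_l=\begin{cases}1,&p>2,\\ \sqrt{l+1},&p=2.\end{cases}
\end{equation}
Let $i<j$. We have $P_jN_j=0$, and $N_i-U_i$ is fixed by $P_j$. Hence $\E_s(N_i,N_j)_H=\E_s((1-P_j)U_i,N_j)_H$. Expanding the square therefore gives
\begin{equation}\label{eq:square}
\Big\lVert\sum_{j\in J_l}N_j\Big\rVert_*^2\le C2^l+C\sum_{i,j\in J_l,\ i<j}\norm{(1-P_j)U_i}_*.
\end{equation}
If $p>2$, the product rule and \eqref{eq:holderV} give $\norm{D_\theta U_i}_*\le C\delta_i^{-1/2}$. By \eqref{eq:poincare}, the summand in \eqref{eq:square} is at most $C2^{-(j-i)/2}$, and \eqref{eq:block} follows.

If $p=2$, let $V_i^\circ$ be $V_i$ truncated at the levels $\pm\lambda\sqrt{(i+1)/\delta_i}$. Choose the constant $\lambda$ so large that $\norm{V_i-V_i^\circ}_{L^4}\le C2^{-i}$. Then
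\[
\norm{(V_i-V_i^\circ)b_i}_{2,2}\le C2^{-i}\norm{b_i}_{2,4}\le C2^{-i},\qquad
\norm{D_\theta(V_i^\circ b_i)}_{2,2}\le C\sqrt{(i+1)/\delta_i}.
\]
So the summand is at most $C\min\{1,\sqrt{i+1}\,2^{-(j-i)/2}\}+C2^{-i}$. For fixed $i\in J_l$, the sum of this over $j\in J_l$, $j>i$, is at most $C(l+1)$. This proves \eqref{eq:block} for $p=2$.

\medskip
\noindent\textit{Step 4: Smooth coefficients.} For $0<\kappa\le1$, put $c^\kappa=\nabla(G*\varphi_\kappa)(X)$ and $R_v^\kappa=R_v^{c^\kappa}$. By \eqref{eq:modulus}, the chain rule and the bounds on $\G^y_\theta$ and $\G^z_\theta$,
\begin{equation}\label{eq:ckappa}
|c-c^\kappa|\le\varpi(\kappa),\qquad\norm{D_\theta c^\kappa}_{2p,2p}\le C/\kappa.
\end{equation}
We claim that there is $\sigma\in(0,1)$, depending only on $p$ and $q$, such that
\begin{equation}\label{eq:smooth}
\E_sR_s^\kappa N_j=O(\kappa^{-1}2^{-\sigma j}).
\end{equation}
Replacing $R_s^\kappa$ by $R_{v_j}^\kappa$ costs only $O(\sqrt{\delta_j})$, so we work with the latter.

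The field $e=(1-P_j)c^\kappa$ satisfies $|e|\le2L$, and $\norm e_{2p,2p}\le C\sqrt{\delta_j}/\kappa$ by \eqref{eq:poincare}. Let $p<\nu\le2p$ and $1/\nu+1/\nu'=1/p$, so that $\nu'\ge2p$. If $P_jN=0$, then $\E_sR_{v_j}^{P_jc^\kappa}N=0$ by Lemma \ref{lem:operators}(c). The resolvent identity and H\"older's inequality then give
\begin{equation}\label{eq:freeze}
\norm{\E_sR_{v_j}^\kappa N}_{2,p}\le C\norm e_{\nu',\nu'}\norm N_{\nu,\nu}\le C\kappa^{-1}\delta_j^{p/\nu'}\norm N_{\nu,\nu}.
\end{equation}
Using \eqref{eq:ibp}, write $N_j=N_j'+N_j''$, where
\[
N_j'=(1-P_j)\big(U_j-P_{j+1}[W_{j+1}\bar a_{j+1}]\big),\qquad
N_j''=-(P_{j+1}-P_j)M_{j+1,j+1}.
\]
Both terms are annihilated by $P_j$.

For the first, $\norm{N_j'}_{2,2}\le C$ by \eqref{eq:ibp} and \eqref{eq:secondA}. For $2p<q_1<q$, H\"older's inequality gives $\norm{N_j'}_{q_1,q_1}\le C\delta_j^{-1/2}$. By interpolation, $\norm{N_j'}_{2p,2p}\le C\delta_j^{\vartheta-1/2}$ for some $\vartheta>0$. Then \eqref{eq:freeze} with $\nu=2p$ bounds its contribution by $C\kappa^{-1}\delta_j^\vartheta$.

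For the second, $|M(\theta',\theta)|\le(\langle\G^y_\theta\rangle+\langle\G^z_\theta\rangle)\langle D_{\theta'}X\rangle$, so $\norm{N_j''}_{q/2,q/2}\le C$. We apply \eqref{eq:freeze} with $\nu=\min\{q/2,2p\}>p$. This proves \eqref{eq:smooth}.

\medskip
\noindent\textit{Step 5: Summation.} Let $\kappa_l=2^{-\sigma2^{l-1}}$. In \eqref{eq:step2}, write $R_s=(R_s-R_s^{\kappa_l})+R_s^{\kappa_l}$ on the block $J_l$. For $j\in J_l$, the bound in \eqref{eq:smooth} is at most $C2^{-\sigma j/2}$, which is summable. By Lemma \ref{lem:operators}(a), \eqref{eq:ckappa} and \eqref{eq:block},
\[
\norm{Q_n}_{2,p}\le C+C\sum_{l:\,2^l\le n}2^{l/2}d_l\,\varpi(\kappa_l).
\]
Consider the integers $k\in(\sigma2^{l-2},\sigma2^{l-1}]$. These ranges are disjoint and lie in $[1,n]$. Once $l$ exceeds a constant, the $l$th range contains at least $2^l/C$ integers. Each of them satisfies $\varpi(2^{-k})\ge\varpi(\kappa_l)$ and $w_p(k)\ge2^{-l/2}d_l/C$. Therefore
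\[
\norm{Q_n}_{2,p}\le C+C\sum_{k=1}^nw_p(k)\,\varpi(2^{-k}),
\]
and \eqref{eq:reduction} completes the proof. \qed

\section{Optimality of the estimates}\label{sec:examples}

\subsection{Setting and main result}

Let $T=3$, and consider data of the form
\begin{equation}\label{eq:exdata}
\Psi(t)=\xi,\qquad G(t,u,y,z)=\one_{\{u>2\}}f(z)\quad(u\ge t),
\end{equation}
where $f$ is deterministic and Lipschitz, with $f(0)=0$. The equation is then a BSDE. For $t\le1$, the quantities $\Xi(t)=\Xi_*$ and $Z(t,\cdot)=Z_*$ do not depend on $t$. All our examples satisfy Assumption \ref{ass:first}, and we use the version of $Z$ given by Theorem \ref{thm:main}(i). Define
\[
\mu(h)=\sup_{0<h'\le h}\norm{Z_*(1+h')-Z_*(1)}_{L^p},\qquad0<h\le1.
\]
Estimate \eqref{eq:DD} would imply $\mu(h)\le C\sqrt h$. In the same way, each bound in Theorem \ref{thm:main} is a bound on $\mu$.

\begin{theorem}\label{thm:sharp}
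Let $p\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Let $f=0$. There is $\xi$ in the second Wiener chaos, satisfying Assumption \ref{ass:first}, such that $\mu(h)\ge\sqrt h\log(1/h)/C$ for small $h$.
\item Let $\varpi$ be positive, bounded, non-decreasing and concave on $(0,\infty)$. Set
\[
f(z)=\int_0^{|z|}\varpi(x)\,dx,\qquad\Sigma_n=\Big(\sum_{k=1}^n\varpi(2^{-k})^2\Big)^{1/2}.
\]
For every positive sequence $\epsilon_n\to0$, there is $\xi$ in the second Wiener chaos, satisfying Assumptions \ref{ass:first} and \ref{ass:second} for all $p$ and $q$, such that
\[
\limsup_{n\to\infty}\frac{\mu(2^{-n})}{\epsilon_n2^{-n/2}\Sigma_n}=\infty.
\]
\item Let $f(z)=\sqrt{1+z^2}-1$. There is $\xi$ satisfying Assumption \ref{ass:first}, and Assumption \ref{ass:second} for every $q<2p$, such that $\mu(h)/\sqrt h$ is unbounded.
\end{enumerate}
\end{theorem}

The generator in (b) satisfies \eqref{eq:modulus} with $2\varpi$ in place of $\varpi$. For $\varpi\equiv1$ we have $f(z)=|z|$ and $\Sigma_n=\sqrt n$. Thus no bound of order $o(\sqrt{h\log(1/h)})$ holds for all Lipschitz generators. If $\Sigma_n\to\infty$, the choice $\epsilon_n=1/\Sigma_n$ disproves \eqref{eq:DD}. This applies when $\varpi(x)=\log^{-a}(1/x)$ near zero, with $a\le1/2$.

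\subsection{Proof of Theorem \ref{thm:sharp}}

Write $\Delta_h=B(1+h)-B(1)$ and $Q(h)=h^{-2}\E_1[\Xi_*(\Delta_h^2-h)]$. By It\^o's isometry,
\[
Q(h)=\frac2{h^2}\int_0^h\E_1\big[(Z_*(1+u)-Z_*(1))\Delta_u\big]\,du.
\]
Consequently,
\begin{equation}\label{eq:lower}
\mu(h)\ge\tfrac12\sqrt h\,\norm{Q(h)}_{L^p}.
\end{equation}

Let $\phi_{v,\ell}(u)=\sqrt{3/(2\ell)}\,(1-|u-v|/\ell)^+$, which has unit norm in $L^2$. Given numbers $\delta_k\le1/2$ with $\delta_{k+1}\le\delta_k/2$, put $e_k=\phi_{1,\delta_k}$ and $\gamma_k=\int_0^3e_k\,dB$. Then
\begin{equation}\label{eq:lacunary}
\sum_k\delta_k|e_k(\theta)-e_k(\theta')|\le C\sum_k\min\big\{\delta_k^{1/2},|\theta-\theta'|\delta_k^{-1/2}\big\}\le C|\theta-\theta'|^{1/2}.
\end{equation}
Let $\bar e_k(h)$ be the average of $e_k$ over $[1,1+h]$, and let $\gamma$ be standard Gaussian. For $g$ Lipschitz or polynomial, conditioning on $\gamma_k$ gives
\begin{equation}\label{eq:hermite}
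h^{-2}\E\big[g(\gamma_k)(\Delta_h^2-h)\big]=\bar e_k(h)^2\,\E[\gamma g'(\gamma)],\qquad
\bar e_k(h)^2\ge\frac3{8\delta_k}\quad\text{if }h\le\delta_k.
\end{equation}
Below, $g$ is always convex and even, so $\E[\gamma g'(\gamma)]\ge0$.

In (b) and (c) we take $\xi=\int_2^3\zeta(u)\,dB(u)$, where $\zeta(u)$ is $\F_2$-measurable. Direct substitution in \eqref{eq:fixed} shows that $Z(t,u)=\zeta(u)$ for $u>2$, and that
\begin{equation}\label{eq:explicit}
\Xi_*=\xi+\int_2^3f(\zeta(u))\,du.
\end{equation}
Since $\E_2\xi=0$, only the second term contributes to $Q(h)$.

\medskip
\textit{Proof of (a).} Take $\delta_k=2^{-k}$ and $\xi=\sum_{k\ge1}\delta_k(\gamma_k^2-1)$. Then $D_\theta\xi=2\sum_k\delta_k\gamma_ke_k(\theta)$, so Assumption \ref{ass:first} follows from \eqref{eq:lacunary}. By \eqref{eq:hermite}, $\E Q(h)\ge\frac34\#\{k:\delta_k\ge h\}$. Now apply \eqref{eq:lower}.

\medskip
\textit{Proof of (b).} Again take $\delta_k=2^{-k}$. On $\ell^2$, the functional
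\[
(\alpha_k)\longmapsto\frac1{\epsilon_n\Sigma_n}\sum_{k\le n}\alpha_k\varpi(\delta_k)
\]
has norm $1/\epsilon_n\to\infty$. By the uniform boundedness principle, these functionals are unbounded at some $(\alpha_k)\in\ell^2$. Let $\sqrt{\ell_k}$ be a small constant multiple of $|\alpha_k|+1/k$. Then
\begin{equation}\label{eq:ell}
\sum_k\ell_k\le\frac14,\qquad\ell_k\ge\frac1{Ck^2},\qquad
\limsup_{n\to\infty}\frac1{\epsilon_n\Sigma_n}\sum_{k\le n}\sqrt{\ell_k}\,\varpi(\delta_k)=\infty.
\end{equation}
Choose functions $\psi_k=\phi_{u_k,\ell_k}$ with disjoint supports in $[2,3]$, and put $\tilde\gamma_k=\int\psi_k\,dB$. Define
\[
\zeta(u)=\sum_k\delta_k\gamma_k\psi_k(u),\qquad\xi=\sum_k\delta_k\gamma_k\tilde\gamma_k.
\]
Then $D_\theta\xi=\sum_k\delta_k(\tilde\gamma_ke_k(\theta)+\gamma_k\psi_k(\theta))$. Since $\psi_k$ is $Ck^3$-Lipschitz, \eqref{eq:lacunary} shows that $D_\theta\xi$ is bounded and $1/2$-H\"older in every $L^m$. The second derivative is deterministic and bounded by $C\sum_k\sqrt{\delta_k/\ell_k}<\infty$. Both assumptions therefore hold.

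Because the supports are disjoint, the integral in \eqref{eq:explicit} equals $\sum_kg_k(\gamma_k)$, where $g_k(x)=\int f(\delta_k\psi_k(u)x)\,du$. On an interval of length $\ell_k$ we have $\psi_k\ge\sqrt{3/(8\ell_k)}\ge1$. Hence
\[
\E[\gamma g_k'(\gamma)]=\delta_k\int\psi_k(u)\,\E\big[|\gamma|\,\varpi(\delta_k\psi_k(u)|\gamma|)\big]\,du\ge\frac1C\,\delta_k\sqrt{\ell_k}\,\varpi(\delta_k).
\]
By \eqref{eq:hermite}, $\E Q(2^{-n})\ge C^{-1}\sum_{k\le n}\sqrt{\ell_k}\,\varpi(\delta_k)$. The claim follows from \eqref{eq:lower} and \eqref{eq:ell}.

\medskip
\textit{Proof of (c).} Put $\psi_0=\phi_{1/4,1/4}$, $\psi=\phi_{5/2,1/2}$, $\Lambda=\int\psi_0\,dB$ and $\tilde\gamma=\int\psi\,dB$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, and set
\[
\chi_k(x)=\chi(k(x-k)),\qquad\rho_k=k^{-1}e^{-k^2/2},\qquad\delta_k=\rho_k^{1/p}.
\]
We take $k\ge k_0$, with $k_0$ so large that $\delta_k\le1/2$ and $\delta_{k+1}\le\delta_k/2$. The functions $\chi_k$ have disjoint supports. The Gaussian density is comparable to $e^{-k^2/2}$ on $[k,k+1/k]$, so
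\begin{equation}\label{eq:chi}
\norm{\chi_k^{(i)}(\Lambda)}_{L^m}\le Ck^i\rho_k^{1/m}\quad(i=0,1,2),\qquad\E\chi_k(\Lambda)^{2p}\ge\rho_k/C.
\end{equation}
Define $\zeta(u)=\psi(u)\sum_k\chi_k(\Lambda)\gamma_k$, so that $\xi=\tilde\gamma\sum_k\chi_k(\Lambda)\gamma_k$. For each $k$, the variables $\Lambda$, $\gamma_k$ and $\tilde\gamma$ are independent, and
\[
D_\theta\xi=\sum_k\Big(\tilde\gamma\chi_k(\Lambda)e_k(\theta)+\gamma_k\chi_k(\Lambda)\psi(\theta)+\tilde\gamma\gamma_k\chi_k'(\Lambda)\psi_0(\theta)\Big).
\]
Since $\norm{\chi_k(\Lambda)}_{L^p}\le C\delta_k$, the first series is $1/2$-H\"older in $L^p$ by \eqref{eq:lacunary}. The other two are Lipschitz in $L^p$.

The $k$th summand of $\xi$ is linear in $\gamma_k$, so each term of its first or second derivative contains at most one factor $e_k$. By \eqref{eq:chi}, both derivatives of $\xi$ have $L^q$-norm at most
\[
C\sum_kk^2\rho_k^{1/q}\delta_k^{-1/2}=C\sum_kk^2\rho_k^{\frac1q-\frac1{2p}},
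\]
which is finite for $q<2p$. This verifies the assumptions.

The integral in \eqref{eq:explicit} equals $\sum_kg_k(\gamma_k)$, where now $g_k(x)=\int f(\psi(u)\chi_k(\Lambda)x)\,du$. Since $f''$ is positive and continuous, and $\psi\chi_k$ is uniformly bounded,
\[
\E[\gamma_kg_k'(\gamma_k)\mid\Lambda]=\E[g_k''(\gamma_k)\mid\Lambda]\ge\chi_k(\Lambda)^2/C.
\]
Apply \eqref{eq:hermite} conditionally on $\Lambda$. Using the disjoint supports and \eqref{eq:chi}, we obtain
\[
\norm{Q(\delta_n)}_{L^p}^p\ge\big\lVert\E[Q(\delta_n)\mid\Lambda]\big\rVert_{L^p}^p\ge\frac1C\sum_{k=k_0}^n\frac{\E\chi_k(\Lambda)^{2p}}{\delta_k^p}\ge\frac{n-k_0}C.
\]
By \eqref{eq:lower}, $\mu(\delta_n)/\sqrt{\delta_n}\to\infty$. \qed

\begin{remark}
The term $(T-r)^{-1/2}$ in Theorem \ref{thm:main}(i) is also needed. Take $G=0$ and $\Psi(t)=\sqrt\epsilon\sin(B(T)/\sqrt\epsilon)$. Assumption \ref{ass:first} holds uniformly in $\epsilon$, and $Z(t,s)=e^{-(T-s)/(2\epsilon)}\cos(B(s)/\sqrt\epsilon)$. For small $\epsilon$ and $r=T-\epsilon$, It\^o's isometry gives $\norm{Z(s)-Z(r)}_{2,2}^2\ge h/(C(T-r))$.
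\end{remark}

\begin{remark}\label{rem:gaps}
Two questions remain open. First, for \eqref{eq:DD} we prove that $\sum_kw_p(k)\varpi(2^{-k})<\infty$ is sufficient and that $\sum_k\varpi(2^{-k})^2<\infty$ is necessary. These conditions agree for all moduli $\log^{-a}(1/x)$, but they can differ when $\varpi(x)$ is within iterated logarithms of $\log^{-1/2}(1/x)$. Second, for Lipschitz generators and $p=2$, our upper bound exceeds the lower bound by a factor $\sqrt{\log\log(1/h)}$. This factor disappears if the hypotheses hold for some $p>2$.
\end{remark}

\appendix
\section{Proofs of the auxiliary results}\label{app}

\begin{proof}[Proof of \eqref{eq:bdg} and \eqref{eq:poincare}]
For $z^\eta$, inequality \eqref{eq:bdg} is the Burkholder--Davis--Gundy inequality. It is applied in $H$ for the norm $\norm\cdot_{2,m}$, and for each fixed $t$ for the norm $\norm\cdot_{m,m}$. For $y^\eta$, it suffices to prove Stein's inequality $\norm{y^\eta}_{2,m}\le C\norm\eta_{2,m}$. This is clear for $m=2$. For $m>2$ it follows by duality from Doob's inequality, since for every random variable $F\ge0$,
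\[
\E\Big[F\int_0^T|\E_u\eta(u)|^2du\Big]\le\E\Big[|\eta|_H^2\sup_u\E_uF\Big].
\]

For \eqref{eq:poincare}, apply the Clark--Ocone formula conditionally on the increments outside $I$. It represents $(1-P_I)\eta$ as the stochastic integral over $I$ of a conditional expectation of $D_\theta\eta$. The Burkholder--Davis--Gundy inequality in Hilbert space, followed by the inequalities of Minkowski and Jensen, gives the result. If $I\subset[s,T]$, It\^o's isometry also gives $\E_s|(1-P_I)\eta|_H^2\le\int_I\E_s|D_\theta\eta|_H^2\,d\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:operators}]
(a) Fix an admissible norm, and put $[\eta]_w=\norm{\one_{\{u>w\}}x^\eta}$. The process $\zeta=\cL_v^c\eta-\cL_{v\vee w}^c\eta$ is $\F_w$-measurable and vanishes for $t>w$. Hence $x^\zeta(t,u)=0$ for $u>w$, and \eqref{eq:bdg} gives $[\cL_v^c\eta]_w\le C\norm{\cL_{v\vee w}^c\eta}$.

For $g\ge0$, the Cauchy--Schwarz inequality and Fubini's theorem give
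\[
\Big(\int_w^Tg\,du\Big)^2\le2\sqrt T\int_w^T\sqrt{u-w}\,g^2\,du=\sqrt T\int_w^T\frac1{\sqrt{w'-w}}\int_{w'}^Tg^2\,du\,dw'.
\]
Take $g=|x^\eta(t,\cdot)|$. Since both exponents in the norm are at least $2$, Minkowski's inequality yields
\[
[\cL_v^c\eta]_w^2\le C\int_w^T(w'-w)^{-1/2}[\eta]_{w'}^2\,dw'.
\]
After $k$ iterations, the squared seminorm is at most $C^k\norm\eta^2/\Gamma(1+k/2)$. Together with $\norm{\cL_v^c\eta}\le C[\eta]_0$, this gives the summable bounds $\lambda_k$ and the convergence of the Neumann series for $R_v^c$.

By the Cauchy--Schwarz inequality and \eqref{eq:bdg}, $\norm{\cL_v^c-\cL_w^c}\le C|v-w|^{1/2}$ and $\norm{\cL_v^c-\cL_v^{c'}}\le C\norm{c-c'}_\infty$. The resolvent identity transfers these bounds to the resolvents.

(b) If $F$ is bounded, then $x^{F\eta}=Fx^\eta$ for $u>v$. So $\cL_v^c$, and hence $R_v^c$, commutes with multiplication by $F$. The general case follows by truncation.

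(c) For $u>v$ we have $x^{P_I\eta}=P_Ix^\eta$. Since $c'$ is fixed by $P_I$, the operator $\cL_v^{c'}$ commutes with $P_I$, and so does $R_v^{c'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:malliavin}]
We first justify the chain rule. Let $g$ be the unmollified field $G(t,u,\cdot)$ or, under Assumption \ref{ass:second}, the field $D_\theta G(t,u,\cdot)$. Let $\varphi\in C_c^\infty(\mathbb R^2)$, and let $X$ be a random vector with components in $\D^{1,2}$. Write
\[
(g*\varphi)(X)=\int_{\mathbb R^2}g(x)\varphi(X-x)\,dx.
\]
By the product rule, the integrand belongs to $\D^{1,1}$. Its norm in this space is integrable in $x$, because of the dominating fields and the linear growth of $G$. Hence
\[
D_{\theta'}\big[(g*\varphi)(X)\big]=\big((D_{\theta'}g)*\varphi\big)(X)+\nabla(g*\varphi)(X)\cdot D_{\theta'}X.
\]
This covers the mollified generator, its gradient and its Malliavin derivative. In each application, the variable and its derivative are square integrable, after integration in $u$ where appropriate. The variable then belongs to $\D^{1,2}$.

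If $\eta\in\D^{1,2}(H)$, the chaos expansion gives $D_\theta x^\eta=\one_{\{u>\theta\}}x^{D_\theta\eta}$. Let $\Xi_k$ be the Picard iterates for \eqref{eq:fixed}, starting from $\Xi_0=0$. By induction, $\Xi_k\in\D^{1,2}(H)$ and
\[
D_\theta\Xi_{k+1}=a_\theta^k+\cL_\theta^{c_k}D_\theta\Xi_k.
\]
Here $a^k_\theta$ and $c_k$ are defined like $a_\theta$ and $c$, with $x^{\Xi_k}$ in place of $X$. Since $\norm{a_\theta^k}_{2,2}\le C$, Lemma \ref{lem:operators}(a) shows that the iterates are bounded in $\D^{1,2}(H)$. Therefore $\Xi\in\D^{1,2}(H)$, as in \cite[Lemma 1.2.3]{Nualart}.

Differentiating \eqref{eq:fixed} now gives $D_\theta\Xi=a_\theta+\cL_\theta^cD_\theta\Xi$, that is, $D_\theta\Xi=R_\theta a_\theta$. The formula for $D_{\theta'}a_\theta$ is the chain rule applied to $D_\theta G$. Its right-hand side is square integrable by \eqref{eq:product}.
\end{proof}

\begin{thebibliography}{99}

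\bibitem{DD} P.~Diaz-Lozano and G.~Di~Nunno. H\"older regularity for backward stochastic Volterra integral equations and applications to numerical schemes. arXiv:2607.04012, 2026.

\bibitem{EPQ} N.~El~Karoui, S.~Peng and M.~C.~Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{GGG} C.~Geiss, S.~Geiss and E.~Gobet. Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition. \emph{Stochastic Process. Appl.} 122 (2012), 2078--2116.

\bibitem{GY} S.~Geiss and J.~Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} 272 (2021). arXiv:1409.5322.

\bibitem{HT} Y.~Hamaguchi and D.~Taguchi. Approximations for adapted M-solutions of Type-II backward stochastic Volterra integral equations. \emph{ESAIM Probab. Stat.} 27 (2023). arXiv:2102.08536.

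\bibitem{HNS} Y.~Hu, D.~Nualart and X.~Song. Malliavin calculus for backward stochastic differential equations and application to numerical solutions. \emph{Ann. Appl. Probab.} 21 (2011), 2379--2423.

\bibitem{LP} Q.~Lei and C.~S.~Pun. A Malliavin calculus approach to backward stochastic Volterra integral equations. arXiv:2412.19236.

\bibitem{Lin} J.~Lin. Adapted solution of a backward stochastic nonlinear Volterra integral equation. \emph{Stochastic Anal. Appl.} 20 (2002), 165--183.

\bibitem{MZ} J.~Ma and J.~Zhang. Representation theorems for backward stochastic differential equations. \emph{Ann. Appl. Probab.} 12 (2002), 1390--1418.

\bibitem{McL} D.~L.~McLeish. A maximal inequality and dependent strong laws. \emph{Ann. Probab.} 3 (1975), 829--839.

\bibitem{Nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. 2nd ed., Springer, 2006.

\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14 (1990), 55--61.

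\bibitem{Yong06} J.~Yong. Backward stochastic Volterra integral equations and some related problems. \emph{Stochastic Process. Appl.} 116 (2006), 779--795.

\bibitem{Yong08} J.~Yong. Well-posedness and regularity of backward stochastic Volterra integral equations. \emph{Probab. Theory Related Fields} 142 (2008), 21--77.

\bibitem{Zhang} J.~Zhang. A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} 14 (2004), 459--488.

\end{thebibliography}

\end{document}
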